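# De Finetti's theorem for lower previsions from one averaging identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Cooman, Quaeghebeur and Miranda proved that a time-consistent family of exchangeable coherent lower previsions is represented by a unique coherent lower prevision on the polynomials on a simplex. We give a proof of less than a page that uses only the defining axioms. The representing functional is written down explicitly, as the limit inferior of the lower previsions of the sample frequencies, and one averaging identity shows that it works. The proof needs no finite representation theorem, Bernstein polynomial theory, separation theorem or compactness argument, and it does not assume the classical de Finetti theorem.

## 1. The theorem

A *gamble* is a bounded real function, and $\mathcal L(S)$ is the space of all gambles on a set $S$. A *coherent lower prevision* on a linear space of gambles is a real functional $\underline P$ satisfying

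- **(P1)** $\underline P(u)\ge\inf u$;
- **(P2)** $\underline P(\lambda u)=\lambda\underline P(u)$ for $\lambda\ge0$;
- **(P3)** $\underline P(u+v)\ge\underline P(u)+\underline P(v)$.

These axioms give

$$
\underline P(u)-\underline P(v)\ge \underline P(u-v)
\qquad\text{and}\qquad
\underline P(v)\le\sup v. \tag{1}
$$

The first inequality is (P3). The second follows from it by taking $u=0$ and using (P1) and (P2).

Fix a non-empty finite set $\mathcal X$. For $u\in\mathcal L(\mathcal X^N)$ and a permutation $\pi$ of $\{1,\dots,N\}$, let $(\pi u)(x)=u(x_{\pi(1)},\dots,x_{\pi(N)})$. A coherent lower prevision $\underline P$ on $\mathcal L(\mathcal X^N)$ is *exchangeable* if

$$
\underline P(\pi u-u)\ge0\qquad\text{for all }u\text{ and }\pi .
$$

For $f\in\mathcal L(\mathcal X^n)$ and $N\ge n$, let $\tilde f(x_1,\dots,x_N)=f(x_1,\dots,x_n)$. A family of lower previsions $\underline P^n$ on $\mathcal L(\mathcal X^n)$, $n\ge1$, is *time consistent* if $\underline P^N(\tilde f)=\underline P^n(f)$ for all such $f$, $n$ and $N$.

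Let $\Sigma$ be the simplex of probability mass functions $\theta=(\theta_a)_{a\in\mathcal X}$, and let $\mathcal V(\Sigma)$ be the space of polynomial functions on it. The i.i.d. expectation of $f\in\mathcal L(\mathcal X^n)$ is the polynomial

$$
Mf(\theta)=\sum_{z\in\mathcal X^n}f(z)\,\theta_{z_1}\cdots\theta_{z_n}.
$$

For $z\in\mathcal X^n$, the *count vector* $T^n(z)$ has entries $\#\{j:z_j=a\}$, $a\in\mathcal X$. The *frequency vector* is $F_n(z)=T^n(z)/n\in\Sigma$. Let $\mathcal N^n$ be the set of count vectors, and let $\nu(m)$ be the number of $z$ with $T^n(z)=m$. For $g\in\mathcal L(\mathcal N^n)$ put

$$
\underline Q^n(g)=\underline P^n(g\circ T^n),
\qquad
Cg(\theta)=\sum_{m\in\mathcal N^n}g(m)\,\nu(m)\prod_{a\in\mathcal X}\theta_a^{m_a}.
$$

In [1], $Mf$ and $Cg$ are written $Mn^n(f|\cdot)$ and $CoMn^n(g|\cdot)$.

**Theorem.** *Let $(\underline P^n)_{n\ge1}$ be a time-consistent family of exchangeable coherent lower previsions. There is a unique coherent lower prevision $\underline R$ on $\mathcal V(\Sigma)$ such that*

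$$
\underline P^n(f)=\underline R(Mf)
\qquad\text{and}\qquad
\underline Q^n(g)=\underline R(Cg) \tag{2}
$$

*for all $n\ge1$, $f\in\mathcal L(\mathcal X^n)$ and $g\in\mathcal L(\mathcal N^n)$. It is the restriction of the coherent lower prevision defined on all of $\mathcal L(\Sigma)$ by*

$$
\underline R(h)=\liminf_{N\to\infty}\underline P^N(h\circ F_N). \tag{3}
$$

Without its last sentence, this is exactly Theorem 5 of [1], the main theorem of that paper.

## 2. Previous proofs, and what is new

For linear previsions the theorem is de Finetti's [5]. Heath and Sudderth [9] and Diaconis and Freedman [6] give short proofs of that case. They condition on the counts, compare sampling with and without replacement, and take a weak limit of measures. Kirsch [10] gives an elementary proof for binary variables by expanding powers of the sample mean and applying the method of moments.

For lower previsions I know of two routes.

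**The envelope route** was suggested by Walley [12, §§9.5.3–9.5.4]. One writes the model as a lower envelope of exchangeable linear previsions, using a separation theorem, and applies the classical theorem to each of them. Epstein and Seo [7] give related representations for sets of priors.

**The Bernstein route** of [1] is the simplest direct proof I know of. It passes to the count distributions by a finite representation theorem from [3], and defines $\underline R$ through Bernstein coefficients. It then shows that the definition does not depend on the degree. Finally it obtains (P1) from the convergence of Bernstein coefficients under degree elevation, which it quotes from the literature (see [11]). The longer version [2] follows the same plan. The extensions to sets of desirable gambles [4] and to choice functions [13] also pass through finite representation theorems.

**What is new** here is the proof, which rests on two observations.

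1. Sampling with and without replacement can be compared directly inside a nonlinear prevision. The error is an average of differences, almost all of the form $\pi u-u$, so superadditivity bounds it. No reduction to urns or to linear previsions is needed.
2. Coherent lower previsions, unlike linear ones, are closed under $\liminf$. So (3) can serve as the definition of $\underline R$. There is no limit to extract and no well-definedness to check, and (P1), the hard axiom in [1], is immediate.

The count of index tuples with a repeated entry is classical. I take it from Freedman [8] and Diaconis and Freedman [6], and it also drives [10]. The idea that the representing model is the limiting law of the frequencies is de Finetti's. For lower previsions and continuous gambles it appears as Theorem 6 of [1], where it is deduced from the representation theorem. We reverse that order.

## 3. The proof

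Write $\operatorname{osc}f=\sup f-\inf f$.

**Lemma.** *Let $\underline P$ be an exchangeable coherent lower prevision on $\mathcal L(\mathcal X^N)$, and let $f\in\mathcal L(\mathcal X^n)$ with $1\le n\le N$. Then*

$$
\bigl|\underline P\bigl((Mf)\circ F_N\bigr)-\underline P(\tilde f)\bigr|
\;\le\;\varepsilon:=\binom n2\frac{\operatorname{osc}f}{N}.
$$

*Proof.* For $i\in\{1,\dots,N\}^n$ let $f_i(x)=f(x_{i_1},\dots,x_{i_n})$. Given $x\in\mathcal X^N$ and $z\in\mathcal X^n$, the proportion of tuples $i$ with $(x_{i_1},\dots,x_{i_n})=z$ is $\prod_k F_N(x)_{z_k}$. Hence $(Mf)\circ F_N$ is the average of the $f_i$, that is,

$$
d:=(Mf)\circ F_N-\tilde f=\frac1{N^n}\sum_i\,(f_i-\tilde f). \tag{4}
$$

If $i$ has distinct entries, then $f_i=\pi\tilde f$ for any permutation with $\pi(k)=i_k$ for $k\le n$. So $\underline P(f_i-\tilde f)\ge0$ by exchangeability.

At most $\binom n2N^{n-1}$ tuples have two equal entries. For these, $\underline P(f_i-\tilde f)\ge-\operatorname{osc}f$ by (P1).

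Applying (P2) and (P3) to (4) gives $\underline P(d)\ge-\varepsilon$. Replacing $f$ by $-f$ gives $\underline P(-d)\ge-\varepsilon$. The claim follows from (1). ∎

*Proof of the Theorem.* Define $\underline R$ by (3).

**Coherence.** Each functional $h\mapsto\underline P^N(h\circ F_N)$ satisfies (P2) and (P3), and its value lies in $[\inf h,\sup h]$. On bounded sequences, $\liminf$ is non-negatively homogeneous and superadditive. So $\underline R$ is real-valued and satisfies (P1)–(P3).

**Representation.** By the Lemma and time consistency,

$$
\bigl|\underline P^N\bigl((Mf)\circ F_N\bigr)-\underline P^n(f)\bigr|
\le\binom n2\frac{\operatorname{osc}f}{N}
\qquad(N\ge n). \tag{5}
$$

Letting $N\to\infty$ gives $\underline R(Mf)=\underline P^n(f)$. The second identity in (2) is the case $f=g\circ T^n$, since grouping terms by count vector gives $M(g\circ T^n)=Cg$.

**Uniqueness.** For $0\le k\le n$, the monomial $\theta_{a_1}\cdots\theta_{a_k}$ is $Mf$, where $f$ is the indicator of $\{z\in\mathcal X^n:z_1=a_1,\dots,z_k=a_k\}$. As $M$ is linear, every polynomial of degree at most $n$ is $Mf$ for some $f\in\mathcal L(\mathcal X^n)$. So (2) determines $\underline R$ on $\mathcal V(\Sigma)$. ∎

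This completes the proof. Nothing below is needed for it.

## 4. Comparison with the earlier proofs

The table lists the steps of the proof in [1] and what replaces each of them.

| Step | In [1] | Here |
|---|---|---|
| Reduce to count distributions | Theorem 2, derived from [3, Theorem 30] | Not needed |
| Express time consistency in counts | Hypergeometric computation in §4.2 | Not needed |
| Define $\underline R$ | Bernstein basis theorem, quoted | Formula (3) |
| Show independence of the degree | Lemma 3, using Zhou's formula, quoted | Not needed |
| Prove coherence | Lemma 4, using convergence of Bernstein coefficients, quoted | Properties of $\liminf$ |
| Prove (2) | Definition of $\underline R$ and Theorem 2 | The Lemma |

The analytic result that [1] quotes is itself a special case of the Lemma. To see this, take $p=Mf$ with $f\in\mathcal L(\mathcal X^n)$, and let $N\ge n$. For $m\in\mathcal N^N$, let $U_m$ be the uniform average over $\{x:T^N(x)=m\}$. This is an exchangeable linear prevision. Grouping the terms of $p=M\tilde f$ by count vector gives

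$$
p(\theta)=\sum_{m\in\mathcal N^N}U_m(\tilde f)\,\nu(m)\prod_a\theta_a^{m_a}.
$$

So the numbers $b_p^N(m)=U_m(\tilde f)$ are the degree-$N$ Bernstein coefficients of $p$. The Lemma with $\underline P=U_m$ reads

$$
\bigl|p(m/N)-b^N_p(m)\bigr|\le\binom n2\frac{\operatorname{osc}f}{N}. \tag{6}
$$

This is the uniform convergence behind equation (11) of [1]. It is also the classical bound for sampling from an urn with and without replacement [6, 8].

One could shorten either earlier route by inserting the classical proof of (6). The Bernstein route would still need the reduction to urns. The envelope route would still need a separation theorem and a limiting construction for the linear case. In Section 3, the count that classically proves only (6) is applied to $\underline P^N$ itself, and those further steps disappear.

It matters that we subtract $\tilde f$ in (4) before applying $\underline P$. The moment calculation of [10] uses the equalities $P(f_i)=P(\tilde f)$ for tuples with distinct entries, together with linearity. For lower previsions these equalities are not enough. For example, the family $\underline P^N(u)=\min u$ on $\{0,1\}^N$ is coherent and time consistent, and it satisfies $\underline P^N(\pi u)=\underline P^N(u)$. Yet it has no representation, because $f(z_1,z_2)=z_1-z_2$ has $Mf=0$ and $\underline P^2(f)=-1$.

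## 5. Further consequences

**Convergence of the frequencies** ([1, Theorem 6]). *For continuous $h$, the limit inferior in (3) is a limit. Moreover, $\underline R$ is the only coherent lower prevision on the continuous gambles that satisfies (2).*

By (1) and (P1), every coherent lower prevision is 1-Lipschitz in the supremum norm. By (5), $\underline P^N(p\circ F_N)\to\underline R(p)$ for every polynomial $p$. Therefore

$$
\limsup_{N\to\infty}\bigl|\underline P^N(h\circ F_N)-\underline R(h)\bigr|\le2\|h-p\|_\infty .
$$

Likewise, two coherent lower previsions that agree at $p$ differ at $h$ by at most $2\|h-p\|_\infty$. Both claims now follow from the Weierstrass theorem that polynomials are uniformly dense in the continuous functions on $\Sigma$. For polynomials, (5) also gives an explicit rate whose constant does not involve $|\mathcal X|$.

**Arbitrary sets of values.** Let $\mathcal X$ be any non-empty set, with no topology or σ-algebra, and let $\Sigma$ be the set of finitely supported probability mass functions on it. For bounded $f$, the sum defining $Mf(\theta)$ has finitely many non-zero terms, and $Mf$ is a gamble on $\Sigma$.

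The Lemma and the coherence and representation steps never use the finiteness of $\mathcal X$. So for every time-consistent family of exchangeable coherent lower previsions, (3) still defines a coherent lower prevision on $\mathcal L(\Sigma)$ with $\underline P^n(f)=\underline R(Mf)$ for all $n$ and all $f\in\mathcal L(\mathcal X^n)$. This identity determines $\underline R$ on the gambles $Mf$, which take the place of the polynomials.
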